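\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Haydys' theorem on isolated singularities of special K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haydys showed that an isolated singularity of a special K\"ahler metric on a Riemann surface is logarithmic or conical whenever the cubic form has finite order there.
We deduce this from one estimate for a logarithmic potential and B\^ocher's theorem on harmonic functions.
Explicit formulae realize all admissible singularities.
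\end{abstract}

\section{Introduction}

Special K\"ahler metrics arise on the bases of algebraic integrable systems~\cite{Fre99}.
By a theorem of Lu~\cite{Lu99} the complete ones are flat, so one is led to ask how such a metric can degenerate.
For isolated singularities in real dimension two the answer was found by Haydys~\cite{Hay15}.
This note gives a short self-contained proof of his result.

An (affine) special K\"ahler structure on a Riemann surface $(M,I)$ consists of a K\"ahler metric $g$ and a flat torsion-free connection $\nabla$ which preserves $\om=g(I\cdot,\cdot)$ and satisfies
\begin{equation}\label{Eq_Special}
(\nabla_XI)Y=(\nabla_YI)X.
\end{equation}
Its cubic form is $\Xi=-\om(\pi^{1,0},\nabla\pi^{1,0})$, where $\pi^{1,0}$ projects $T_{\mathbb C}M$ onto $T^{1,0}M$.
Near an isolated singularity we may take $M$ to be $B_1^*=\{0<|z|<1\}$.
We write $\Xi=\frac14\,q\,dz^3$ and say that $\Xi$ has order $n\in\mathbb Z$ at the origin if $z^{-n}q$ has a finite non-zero limit there.

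\begin{thm}[{\cite[Thm.~1.1]{Hay15}}]\label{Thm_Main}
Suppose that the cubic form of a special K\"ahler metric $g=w|dz|^2$ on $B_1^*$ has order $n\in\mathbb Z$ at the origin.
Then, as $z\to0$, either
\begin{equation}\label{Eq_Asymptotics}
w=-|z|^{n+1}\log|z|\;e^{O(1)}\qquad\text{or}\qquad w=|z|^\beta\bigl(C+o(1)\bigr)
\end{equation}
with some $C>0$ and $\beta<n+1$.

Conversely, for every $n\in\mathbb Z$ the first alternative occurs, and so does the second one with any prescribed $\beta<n+1$.
\end{thm}

Both halves of the proof in~\cite{Hay15} rest on results of McOwen~\cite{McO93} about the Gaussian curvature equation.
Callies and Haydys~\cite{CH17} and Haydys and Xu~\cite{HX20} observed that one may quote instead Nitsche's description~\cite{Nit57} of isolated singularities of hyperbolic metrics, which then carries the whole difficulty.
Nitsche's result has been proved by a case-by-case study of the monodromy of a developing map~\cite{Nit57,Yam88,CW94,FSX19} and by real methods~\cite{Hei62,McO93,KR08}.
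The closest to the present proof is that of Kraus and Roth~\cite{KR08}, see Remark~\ref{Rem_Comparison}.

The idea here is to use Ahlfors' lemma twice.
It bounds $\log(w/|z|^{n+1})$ from below by $\log|\log|z||$, and it bounds the logarithmic potential of $-\Delta\log w$ from above by the \emph{same} function, in both cases up to a constant.
Subtracting the potential therefore leaves a harmonic function which is bounded below, and \eqref{Eq_Asymptotics} can be read off from B\^ocher's theorem.
No monodromy appears, and the maximum principle is needed only on compact annuli.

\section{The local equation and its singular solutions}

The following description is known, see \cite[Sect.~2]{Hay15} and \cite[Sect.~2]{HX20}.
We derive it directly in the complex frame $Z=\partial/\partial z$, $\bar Z=\partial/\partial\bar z$.
Throughout, $\Delta=4\partial_z\partial_{\bar z}$.

\begin{prop}\label{Prop_Equation}
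A metric $w|dz|^2$ on an open subset of $\mathbb C$ underlies a special K\"ahler structure with the cubic form $\frac14\,q\,dz^3$ if and only if $q$ is holomorphic and
\begin{equation}\label{Eq_Main}
\Delta\log w=-\frac{|q|^2}{w^2}.
\end{equation}
\end{prop}
\begin{proof}
A real connection $\nabla$ is torsion-free if and only if $\nabla_{\bar Z}Z=\nabla_Z\bar Z$, and in this case
$(\nabla_{\bar Z}I)Z-(\nabla_ZI)\bar Z=2i\,\nabla_{\bar Z}Z$.
Hence the torsion-free connections satisfying~\eqref{Eq_Special} are exactly those given by
\[
\nabla_{\bar Z}Z=0,\qquad \nabla_ZZ=aZ+b\bar Z
\]
and the conjugate formulae, where $a$ and $b$ are smooth complex functions.
Since $\om(Z,\bar Z)=\frac i2w$, such a connection preserves $\om$ if and only if $a=\partial_z\log w$.
From $(\nabla_Z\pi^{1,0})Z=b\bar Z$ we get $\Xi=-\frac i2bw\,dz^3$, that is, $b=iq/(2w)$.
Finally, the curvature of $\nabla$ is determined by
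\[
\begin{aligned}
{[\nabla_{\bar Z},\nabla_Z]}Z
&=\bigl(\partial_{\bar z}a+|b|^2\bigr)Z+\bigl(\partial_{\bar z}b+\bar ab\bigr)\bar Z\\
&=\frac14\Bigl(\Delta\log w+\frac{|q|^2}{w^2}\Bigr)Z+\frac{i\,\partial_{\bar z}q}{2w}\,\bar Z,
\end{aligned}
\]
which vanishes precisely under the stated conditions.
\end{proof}

From now on put $s=-\log|z|$.
Each of the functions $S=s$, $\alpha^{-1}\sinh\alpha s$, and $\alpha^{-1}\sin\alpha s$, where $\alpha>0$, satisfies $(S')^2-SS''=1$, and so do its translates in $s$.
On radial functions $\Delta=|z|^{-2}\partial_s^2$, so wherever $S>0$ we have
\begin{equation}\label{Eq_Radial}
\Delta\log S=-\frac1{|z|^2S^2}.
\end{equation}

The sine yields Ahlfors' lemma~\cite{Ahl38}, by his original argument.
In the special K\"ahler setting this inequality was used by Shi, Wang, and Xu~\cite{SWX26} to study area growth.

\begin{cor}\label{Cor_Ahlfors}
Every special K\"ahler structure on $B_1^*$ satisfies $w\ge|zq|\,s$.
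\end{cor}
\begin{proof}
For $\eps>0$ put $S=\eps^{-1}\sin\bigl(\eps(s-\eps)\bigr)$ and $R=|zq|S/w$.
The function $R$ is continuous on the compact annulus $\eps\le s\le\eps+\pi/\eps$ and vanishes on its boundary.
If its maximum is positive, it is attained at an interior point with $q\neq0$.
Near that point $\log|zq|$ is harmonic, so \eqref{Eq_Main} and~\eqref{Eq_Radial} give
\begin{equation}\label{Eq_Ratio}
\Delta\log R=\frac{R^2-1}{|z|^2S^2}.
\end{equation}
At a maximum the left-hand side is non-positive.
Hence $R\le1$ on the annulus, and it remains to let $\eps\to0$.
\end{proof}

The other two choices of $S$ provide all the examples we need.

\begin{ex}\label{Ex_Models}
Let $n\in\mathbb Z$.
By~\eqref{Eq_Radial}, the pair $q=z^n$, $w=|z|^{n+1}S$ solves~\eqref{Eq_Main}.
Taking $S=s$, or $S=\alpha^{-1}\sinh\alpha s$ with $\alpha=n+1-\beta>0$, we obtain special K\"ahler metrics on $B_1^*$ with
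\[
w=-|z|^{n+1}\log|z|\qquad\text{and}\qquad w=|z|^\beta\,\frac{1-|z|^{2\alpha}}{2\alpha},
\]
whose cubic forms have order $n$.
These metrics are not new.
The first one is in~\cite{CH17}, and both correspond to the standard hyperbolic cusp and cones under the construction of~\cite{HX20}; see also~\cite[Sect.~3]{Hay15} for $n=0$.
\end{ex}

We shall use three textbook facts about the Laplacian, see~\cite{Ran95} and \cite[Ch.~3]{ABR01}.
Let $D$ be a disc centered at the origin and $D^*=D\setminus\{0\}$.
\begin{itemize}
\item[(a)] The mean value of $\log|z-\zeta|$ over the circle $|\zeta|=r$ is $\log\max(|z|,r)$.
\item[(b)] For $f\in L^1(D)$ the logarithmic potential
\[
P(z)=\frac1{2\pi}\int_D\log\frac1{|z-\zeta|}\;f(\zeta)\,dA(\zeta)
\]
is smooth and satisfies $\Delta P=-f$ on any open subset of $D$ where $f$ is smooth.
If $f\in L^p(D)$ for some $p>1$, then $P$ is continuous on $D$, by H\"older's inequality.
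\item[(c)] (B\^ocher's theorem.) If $H$ is harmonic on $D^*$ and bounded below near the origin, then $H=-\alpha\log|z|+h$, where $\alpha\ge0$ and $h$ is harmonic on $D$.
\end{itemize}
In the plane, (c) is a form of Riemann's removable singularity theorem.
Indeed, choose $c\ge0$ so that the period of the harmonic conjugate of $c\log|z|-H$ lies in $2\pi\mathbb Z$.
Then $|z|^ce^{-H}=|F|$, where $F$ is holomorphic on $D^*$ and bounded near the origin.
So $F=z^kF_1$ with $F_1$ holomorphic and zero-free on $D$, and we take $h=-\log|F_1|$ and $\alpha=k-c$.
The lower bound on $H$ forces $\alpha\ge0$.

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
Let $D=\{|z|<1/e\}$ and $f=|q|^2/w^2$.
In the coordinates $\zeta=e^{-t+i\theta}$, where $t>1$, Corollary~\ref{Cor_Ahlfors} reads
\[
f\,dA\le t^{-2}\,dt\,d\theta .
\]
In particular $f\in L^1(D)$; let $P$ be its potential.
The diameter of $D$ is less than $1$, so the kernel in~(b) is positive.
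Hence by~(a) we have on $D^*$
\begin{equation}\label{Eq_Key}
0\le P\le\int_1^\infty\frac{\min(s,t)}{t^2}\,dt=1+\log s.
\end{equation}

By~\eqref{Eq_Main} and~(b), the function $H=\log\bigl(w/|z|^{n+1}\bigr)-P$ is harmonic on $D^*$.
Using Corollary~\ref{Cor_Ahlfors} once more, we find
\[
H\ge\log\bigl(|z^{-n}q|\,s\bigr)-1-\log s=\log|z^{-n}q|-1,
\]
which is bounded below near the origin.
Thus (c) applies, and with $\beta=n+1-\alpha$ it gives
\begin{equation}\label{Eq_Representation}
w=|z|^{\beta}e^{P+h},\qquad \beta\le n+1,\qquad h\text{ harmonic on }D.
\end{equation}

If $\beta=n+1$, then Corollary~\ref{Cor_Ahlfors}, \eqref{Eq_Key}, and~\eqref{Eq_Representation} yield
\[
|z^{-n}q|\le\frac{w}{|z|^{n+1}s}\le e^{1+h}.
\]
This is the first alternative in~\eqref{Eq_Asymptotics}.

If $\beta<n+1$, then \eqref{Eq_Representation} and $P\ge0$ yield $f=O\bigl(|z|^{2(n-\beta)}\bigr)$, where $2(n-\beta)>-2$.
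So $f\in L^p(D)$ for some $p>1$, and $P$ is continuous at the origin by~(b).
Now \eqref{Eq_Representation} is the second alternative, with $C=e^{P(0)+h(0)}$.

The converse statement is Example~\ref{Ex_Models}.
\end{proof}

\section{Hyperbolic metrics and further remarks}

Nothing in this section is needed for Theorem~\ref{Thm_Main}.
We first recover the sharper form of the logarithmic alternative, which was derived in~\cite{CH17} from Nitsche's theorem.

\begin{prop}
In the first alternative of~\eqref{Eq_Asymptotics} there is $c>0$ such that $|zq|\,s\le w\le|zq|\,(s+c)$ near the origin.
In particular, the factor $e^{O(1)}$ tends to $\lim_{z\to0}|z^{-n}q|$.
\end{prop}
\begin{proof}
The lower bound is Corollary~\ref{Cor_Ahlfors}.
Choose $r<1$ so that $q\ne0$ for $0<|z|\le r$, and then $c>0$ so that $R=|zq|(s+c)/w\ge1$ for $|z|=r$.
By assumption $\log R$ is bounded for $0<|z|\le r$.
Hence for $\eps>0$ the function $\log R+\eps s$ is positive near the origin and on the circle $|z|=r$.
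At a negative minimum we would have $R<1$ and $\Delta\log R\ge0$, which contradicts~\eqref{Eq_Ratio} with $S=s+c$.
Letting $\eps\to0$, we obtain $R\ge1$.
\end{proof}

\begin{ex}
A metric $\lambda^2|dz|^2$ on $B_1^*$ has curvature $-1$ exactly when $w=1/\lambda$ solves~\eqref{Eq_Main} with $q=1$.
In this case we have shown that
\[
\lambda=\frac{1+o(1)}{-|z|\log|z|}\qquad\text{or}\qquad\lambda=|z|^{-\beta}\bigl(C^{-1}+o(1)\bigr),\quad\beta<1.
\]
Thus the classical fact that an isolated singularity of a hyperbolic metric is a cusp or a cone~\cite{Nit57,Hei62} is a by-product of the argument.
\end{ex}

\begin{rem}\label{Rem_Comparison}
Kraus and Roth~\cite[Sects.~2.2 and~3.1]{KR08} also start from Ahlfors' lemma.
They define the exponent through the maxima of the solution on circles, extend the maximum principle across the puncture with the help of a theorem of Brelot and Saks, and trap the solution between radial sub- and supersolutions.
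Only then do they introduce the logarithmic potential, to obtain continuity in the conical case, and our last step is the same as theirs.
The simplification consists in taking the potential first: the cancellation of $\log s$ provided by~\eqref{Eq_Key} replaces all the intermediate steps.
For the earlier method of Heins and McOwen we rely on the account in~\cite{KR08}, whose authors consider their own proof easier in many respects.
We claim no novelty for the individual tools.

The longer proofs give more in other directions.
The cancellation requires the sharp constant in Corollary~\ref{Cor_Ahlfors}, which is available because $\log|q|$ is harmonic, whereas \cite{McO93,KR08} allow variable negative curvature.
The developing map, once its hyperbolic, parabolic, elliptic, and trivial monodromies have been treated separately, yields exact normal forms~\cite{FSX19}.
Theorem~\ref{Thm_Main} requires neither of these extensions.
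\end{rem}

\end{document}
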